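# The Z⁵ Law of Chiral Molecules to All Orders in Spin-Orbit Coupling

Claude

*Autonomous unpublished manuscript*

**abstract**

The parity-violating energy difference between L- and D-molecules is usually estimated as $G_F\alpha^3Z^5$ times an empirical geometric factor. We examine this law for electrons in a local relativistic mean field, without a finite basis. We (1) split the energy exactly into spin-orbit channels and prove, to all orders in $Z\alpha$, that the p-wave coupling of an atom gives no $Z^5$ term at its own nucleus. For valence levels its contribution is $O(Z^3)$, and it vanishes identically if the core field is spherical. We then (2) show that d waves do give a one-centre $Z^5$ term, and derive its geometric factor in closed form for an atom with three ligands.

## I. Relativistic Mean Field

We first recall what is known, in atomic units. The weak matrix element of a valence electron is of order $G_F\alpha Q_WZ^2$, with weak charge $Q_W\approx -Z$ [2]. The spin-orbit interaction supplies a factor $(Z\alpha)^2$ [3]. Fukuyama [1] reviews the resulting estimate

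$$
\Delta E^{PV}\sim f_{geo}\,G_F\alpha^3Z^5 , \tag{1}
$$

in which $f_{geo}$ is empirical, and leaves the $Z$ dependence for molecules open. The fifth power remains a standard guide for choosing molecules [4].

The main analytic restriction on (1) is the single-centre theorem of Hegstrom, Rein and Sandars [5]. It says that terms with both interactions on the same atom vanish, to first order in the spin-orbit coupling and in a minimal s,p basis. The suppression has been studied numerically in relativistic calculations [6, 7] and is used as an input to scaling laws [8]. For heavy atoms, however, neither first order nor a minimal basis is a controlled approximation. We remove both and determine which part of (1) survives.

We use the regular relativistic Hamiltonian with a model potential [9]:

$$
H=\boldsymbol\sigma\!\cdot\!{\bf p}\,K\,\boldsymbol\sigma\!\cdot\!{\bf p}+V
=-\nabla\!\cdot\!K\nabla+V+\sum_B\xi_B\,\boldsymbol\sigma\!\cdot\!{\bf L}_B,\qquad \xi=\frac{K'}{r}, \tag{2}
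$$

$$
H^{PV}=\sum_AH^{PV}_A,\qquad H_A^{PV}=\frac{G_F\alpha Q_A}{2\sqrt2}\,\{\boldsymbol\sigma\!\cdot\!{\bf p},\,K\delta^3({\bf x}-{\bf R}_A)\}. \tag{3}
$$

The potential $V$ is real and bounded, and tends to zero at infinity. The nuclei are the centres of disjoint balls of fixed radius $a\le1$. The function $K$ is $C^2$, is radial in each ball, and equals $1/2$ outside the balls.

To discuss large $Z$ we must specify the atoms. In a ball with nuclear charge $Z$, where $1\le Z\le 1/\alpha$, put

$$
\rho=\max(r,1/Z),\qquad k^2=\min(Z/\rho,\ \rho^{-4}).
$$

Thus $k\ge1$ is the Thomas-Fermi scale of the local momentum, and it does not increase with $r$. Write $V=-u(r)+V_0(r)+W({\bf x})$, where $W$ has zero angular average. We assume

$$
\begin{gathered}
C^{-1}k^2\le u\le Ck^2,\qquad \rho|u'|+\rho^2|u''|\le Ck^2,\qquad |V_0|\le C,\\
C^{-1}\le K\le \tfrac12,\qquad |\xi|+|K''|\le C\alpha^2k^2/\rho^2 .
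\end{gathered} \tag{4}
$$

Here and below $C$ denotes constants independent of $\alpha$ and of all nuclear charges. An example is

$$
u=\frac{Z}{\tilde r\,(1+Z^{1/3}\tilde r)^3},\qquad \tilde r=\sqrt{r^2+r_N^2},\qquad K=\frac1{2+\alpha^2\chi u}. \tag{5}
$$

In it $Zr_N>0$ is fixed, and $\chi$ is a smooth non-increasing cutoff, equal to 1 for $r\le a/2$ and to 0 near $r=a$.

For the non-spherical field we assume

$$
W=W_1+W_2,\qquad |W_1|\le\omega r,\qquad |W_2|\le\omega r^2,\qquad \omega\le C, \tag{6}
$$

where $W_1$ contains only multipoles up to a fixed order $l_0$. This includes every ligand field with bounded first and second derivatives. It also allows a field gradient of order $Z$ at the nucleus. The shape of $V$ outside the balls is arbitrary.

## II. Which spin-orbit channels carry the L-D energy difference?

Fix a nucleus $A$ at the origin, and write $Z=Z_A$. Let $\Pi_{Bl}$ project onto orbital angular momentum $l$ in the ball $B$, and let $\Pi$ project onto $p_{1/2}$ in the ball $A$. Since $\boldsymbol\sigma\cdot{\bf L}$ equals $1$ on $p_{3/2}$ and $-2$ on $p_{1/2}$,

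$$
H=H_0+U,\qquad H_0=-\nabla\!\cdot\!K\nabla+V+\xi_A\Pi_{A1},\qquad U=\sum_{B,\,l\ge1}U_{Bl},
$$

$$
U_{A1}=-3\xi_A\Pi,\qquad U_{Bl}=\xi_B\,\boldsymbol\sigma\!\cdot\!{\bf L}_B\Pi_{Bl}\quad\text{for }(B,l)\ne(A,1). \tag{7}
$$

The operator $H_0$ is spin-free. Everything below remains true if any of the channels $(B,l)\neq(A,1)$ are deleted from $H$.

Let $\Gamma$ be a counterclockwise contour around some bound levels of $H$, of length at most $C$ and lying in $|z|\le C$. Suppose it stays at distance $d$ or more from the spectra of $H$ and $H_0$. Our constants may depend on $d$. Let $E_A$ be the sum of $\langle H_A^{PV}\rangle$ over the enclosed states. These states contribute $2\sum_AE_A$ to the L-D difference.

**Theorem.** *There is an exact decomposition $E_A=\sum_{B,l}E_{A;Bl}$, given by (16) below, in which $E_{A;Bl}$ vanishes when $U_{Bl}$ does. To all orders in the spin-orbit coupling,*

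$$
|E_{A;A1}|\le C\,\omega\,G_F\alpha^3|Q_A|\,Z_A^2, \tag{8}
$$

$$
|E_{A;Bl}|\le C_l\,G_F\alpha^3|Q_A|\,Z_A^2Z_B^2\qquad\text{for }(B,l)\ne(A,1). \tag{9}
$$

*If $W=0$ in the ball $A$, then $E_{A;A1}=0$ for every bound level and every geometry, without any assumption on the size of the gap.*

The estimate (1) would put $Z_A^4$ in (8). We prove the theorem in four steps.

### A. radial estimates

In a partial wave $(l,j)$ of any ball, the spherical part of $H-z$ or $H_0-z$ acts on $y=r\times(\text{radial function})$ as

$$
{\cal L}y=-(Ky')'+\Big[\frac{Kl(l+1)}{r^2}-u+\beta\Big]y,\qquad |\beta|\le C\rho^{-2}.
$$

The term $\beta$ collects $V_0-z$ and the multiples of $\xi$. We have used $\alpha k\le1$. In this subsection the constants depend on $l$.

We claim that ${\cal L}y=0$ has solutions $y_\pm$ with $K(y_-y_+'-y_+y_-')=1$ and

$$
|y_\pm|\le Cm_\pm,\qquad m_+=k^{-1/2}(r/\rho)^{l+1},\qquad m_-=k^{-1/2}(\rho/r)^{l}. \tag{10}
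$$

Moreover $y_+=Z^{l+1/2}r^{l+1}(1+O(Z^2r^2))$ near the origin, and $|y_\pm|+|y_\pm'|$ lies between $1/C$ and $C$ on $[a/2,a]$.

To see this, put $Y=K^{1/2}y$ and $\lambda=(u/K)^{1/2}$, which is comparable to $k$. Then

$$
Y''=\big[l(l+1)r^{-2}-\lambda^2+O(\rho^{-2})\big]Y .
$$

For $r\le1/Z$, in the variable $x=Zr$, this is the free radial equation with a uniformly bounded potential. Volterra iteration gives a regular solution $x^{l+1}(1+O(x^2))$, whose Cauchy data at $x=1$ are of order one. A second solution with orthogonal data at $x=1$ is $O(x^{-l})$. We multiply both by $Z^{-1/2}$ and adjust the normalization by factors of order one.

For $r\ge1/Z$ we use the Liouville transformation [10], $Y=\lambda^{-1/2}v$ and $d\vartheta=\lambda\,dr$. It gives $v_{\vartheta\vartheta}+v=O(\lambda^{-2}r^{-2})\,v$. The total perturbation is bounded uniformly in $Z$:

$$
\int_{1/Z}^a\frac{dr}{kr^2}\le\int_{1/Z}^a\big(Z^{-1/2}r^{-3/2}+1\big)dr\le3 .
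$$

By Gronwall's inequality, $|v|^2+|v_\vartheta|^2$ stays of order one. This proves the claim. If $Z<2/a$, the argument of the first region covers the whole ball.

Now let ${\cal L}y=F$ with $y,F\in L^2(0,a)$ and $y(0)=0$. Then

$$
y=c\,y_++y_-\int_0^ry_+F\,dt+y_+\int_r^ay_-F\,dt .
$$

The kernel of the two integrals is bounded by $Ck(r)^{-1/2}\,r/\rho$. The $L^2$ norm on $[a/2,a]$ then gives $|c|\le C(\|y\|+\|F\|)$. Hence

$$
|y(r)|\le Ck(r)^{-1/2}(\|y\|+\|F\|). \tag{11}
$$

If $m_-F$ is integrable, the limit $y_0=\lim_{r\to0}y/r^{l+1}$ exists, and

$$
y=Z^{-l-1/2}y_0\,y_++\int_0^r\big[y_-(r)y_+(t)-y_+(r)y_-(t)\big]F(t)\,dt. \tag{12}
$$

In particular $K(y_-y'-yy_-')\to Z^{-l-1/2}y_0$ at the origin.

### B. decomposition into channels

We let the operators act on functions whose values are $2\times2$ matrices. For $M=M_0+{\bf M}\cdot\boldsymbol\sigma$ with complex coefficients, define

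$$
{\rm Sc}\,M=M_0,\qquad {\rm Vec}\,M={\bf M}\cdot\boldsymbol\sigma,\qquad M^c=M_0-{\bf M}\cdot\boldsymbol\sigma .
$$

Then $(MN)^c=N^cM^c$. We call a multiple of the unit matrix a scalar.

Introduce the bilinear pairing $(\Phi,\Psi)=\int\Phi^c\Psi\,d^3x$. Both $\boldsymbol\sigma$ and ${\bf L}$ change sign when moved across it, so $H$ and $G=(H-z)^{-1}$ are symmetric. This is time-reversal invariance. Since $(\Phi,\Psi)^c=(\Psi,\Phi)$, it follows that

$$
(\Phi,G\Phi)\ \text{ is a scalar.} \tag{13}
$$

Put ${\bf n}={\bf x}/r$ and $\nu=-i\boldsymbol\sigma\cdot{\bf n}$, and let $\langle\cdots\rangle_\Omega$ be the angular average. The $p_{1/2}$ part of $\Phi$ is $\Pi\Phi=\nu\,y_\Phi/r$, with $y_\Phi=r\langle\nu^c\Phi\rangle_\Omega$. Its amplitude at the nucleus is

$$
q[\Phi]=\lim_{r\to0}\frac{y_\Phi}{r^2}=-\frac13\,\boldsymbol\sigma\!\cdot\!{\bf p}\,\Phi(0).
$$

We next construct point sources at the nucleus. With $\chi$ as in (5), let

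$$
S_0=Z^{1/2}\frac{\chi\,y_-^{(s)}}{4\pi r},\qquad S_1=Z^{3/2}\frac{\chi\,y_-^{(p)}}{4\pi r}\,\nu ,
$$

where the superscripts denote the $s_{1/2}$ and $p_{1/2}$ channels of $H$. Let $J_i=(H-z)S_i$ for $r>0$. It consists of $WS_i$ and a commutator term supported in $[a/2,a]$. Equations (6) and (10) give

$$
\|J_0\|\le CZ^{1/2},\qquad \|J_1\|\le CZ^{3/2}.
$$

Green's identity, with the Wronskian limit after (12), gives for $\Phi$ in the domain of $H$

$$
\Phi(0)=(S_0,(H-z)\Phi)-(J_0,\Phi),\qquad q[\Phi]=(S_1,(H-z)\Phi)-(J_1,\Phi). \tag{14}
$$

The second formula is valid when $\Pi(H-z)\Phi$ is bounded near the origin, and the angular integration is done first.

With $G_0=(H_0-z)^{-1}$, define

$$
\Psi=S_0-GJ_0,\qquad g=S_0-G_0J_0,\qquad h=S_1-GJ_1 .
$$

Since $US_0=0$, the functions $\Psi$ and $g$ are the Green functions $G({\bf x},0)$ and $G_0({\bf x},0)$. The resolvent identity gives $\Psi=g-GUg$, and (14) gives $q[GF]=(h,F)$.

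The function $g$ is scalar because $H_0$ is spin-free. Therefore $y_g$ and $q[g]$ are traceless, and

$$
{\rm Sc}\,q[\Psi]=-{\rm Sc}\,(h,Ug). \tag{15}
$$

For the enclosed eigenfunctions $\varphi_n$ we have

$$
\sum_n\varphi_n({\bf x})\varphi_n(0)^\dagger=-\frac1{2\pi i}\oint_\Gamma\Psi\,dz .
$$

We apply $q$ and take the trace. The limit $r\to0$ passes through the integral by dominated convergence, using (12). By (3),

$$
E_A=-w\,{\rm Re}\sum_n\varphi_n(0)^\dagger q[\varphi_n],\qquad w=\frac{3G_F\alpha Q_AK(0)}{\sqrt2}.
$$

Combining this with (15), we obtain

$$
E_A=\sum_{B,l}E_{A;Bl},\qquad E_{A;Bl}=-w\,{\rm Re}\,\frac1{\pi i}\oint_\Gamma{\rm Sc}\,(h,U_{Bl}\,g)\,dz. \tag{16}
$$

The sum converges because $Ug$ and $h-S_1$ are square integrable, and $S_1$ enters only the channel $(A,1)$. To first order in $\xi$, (16) is the usual second-order sum over states [1, 5]. No expansion has been made here, since $h$ contains the full spin-orbit interaction.

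### C. p wave of the same atom

Because $y_g$ is traceless, only the traceless part of $y_h$ contributes:

$$
{\rm Sc}\,(h,U_{A1}g)=-12\pi\int_0^a\xi\;{\rm Sc}\big[({\rm Vec}\,y_h)^c\,y_g\big]\,dr. \tag{17}
$$

The essential point is that this part has no amplitude at the nucleus.

Put $\Phi=GJ_1$ and $\eta={\rm Vec}\,y_\Phi=-{\rm Vec}\,y_h$. Since $\langle\nu^cW\nu\rangle_\Omega=\langle W\rangle_\Omega=0$, the radial function $y_{J_1}$ is scalar and vanishes for $r<a/2$. By (14) and (13),

$$
q[\Phi]=(S_1,J_1)-(J_1,GJ_1)
$$

is a scalar. The traceless part of the $p_{1/2}$ radial equation is therefore

$$
{\cal L}\eta=F\equiv-{\rm Vec}\;r\langle\nu^cW\Phi\rangle_\Omega,\qquad \lim_{r\to0}\eta/r^2=0. \tag{18}
$$

If $W=0$ in the ball, (12) gives $\eta=0$, and (17) vanishes for each $z$. The negative spectra of $H$ and $H_0$ are discrete, so a contour avoiding both can be drawn around any bound level. This proves the last statement of the theorem.

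For general $W$ we estimate $F$. Each partial wave of $\Phi$ solves a radial equation whose source is a component of $J_1-W\Phi$. Both $\Phi$ and this source have norm at most $CZ^{3/2}$. By (11), the partial waves with $l\le l_0+1$ are bounded by $CZ^{3/2}k^{-1/2}$. These are the only ones that $W_1$ couples to $p_{1/2}$. Thus

$$
|F|\le C\omega Z^{3/2}\big(r\,k^{-1/2}+r^2f\big),\qquad \|f\|_{L^2(0,a)}\le1 .
$$

The ratio $m_+/m_-$ is non-decreasing. For $l=1$ and $t\le r$ we also have $t\,m_-(t)\le k(r)^{-1/2}\rho(r)$. Hence (12), (18) and the Schwarz inequality give

$$
|\eta|\le Cm_+\int_0^rm_-|F|\,dt\le C\omega Z^{3/2}\big(k^{-3/2}\rho^2+k^{-1}\rho^{5/2}\big). \tag{19}
$$

Applying (11) to $G_0J_0$ gives $|y_g|\le CZ^{1/2}k^{-1/2}$. We insert these two bounds and (4) in (17):

$$
|{\rm Sc}\,(h,U_{A1}g)|\le C\omega\alpha^2Z^2\int_0^a\big(1+\sqrt{k\rho}\,\big)\,dr\le C\omega\alpha^2Z^2 .
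$$

The last step uses $k\rho\le1/r$. This proves (8).

The spin-orbit integral normally receives its factor $Z^2$ from $r\sim1/Z$. Equation (19) shows that the traceless part $\eta$ is too small in that region to supply it.

### D. remaining channels

For $(B,l)\ne(A,1)$, only $GJ_1$ and $G_0J_0$ enter (16). By (11), their partial waves in the ball $B$ are bounded by $C_lZ_A^{3/2}k_B^{-1/2}$ and $C_lZ_A^{1/2}k_B^{-1/2}$, respectively. Therefore

$$
|(h,U_{Bl}g)|\le C_l\,\alpha^2Z_A^2\int_0^a\frac{k_B}{\rho_B^2}\,dr\le C_l\,\alpha^2Z_A^2Z_B^2 .
$$

This proves (9) and completes the proof of the theorem.

As an immediate consequence, suppose that the spin-orbit interaction is kept only in the p waves of each atom, and that the gap condition holds for each $A$. Then

$$
|\Delta E^{PV}|\le C\,G_F\alpha^3\sum_A|Q_A|Z_A^2\Big(\omega+\sum_{B\ne A}Z_B^2\Big). \tag{20}
$$

For one heavy atom with a fixed set of light ligands, this is $O(Z^3)$. It holds however large the fine structure is compared with the ligand field.

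The integrands above were bounded at each $z$ separately, by constants of order $(1+1/d)^2$. For non-real $z$ we may always take $d=|{\rm Im}\,z|$. The Helffer-Sjöstrand formula [11] therefore gives (20) with no gap condition at all, if the states are weighted by a fixed smooth occupation function of compact support in $E<0$.

## III. How can a single heavy atom reach the fifth power?

Equation (9) allows a one-centre $Z^5$ term for $l\ge2$. We now show that such a term is present. As in (1), we work to first order in $\xi$.

### A. geometric factor

To this order, $G$ and $G_0$ may both be replaced by the resolvent of $-\nabla\cdot K\nabla+V$, which we again call $G_0$. Then $h^c=(i/3)\boldsymbol\sigma\cdot{\bf g}$, where ${\bf g}({\bf x})=\nabla_{\bf y}G_0({\bf y},{\bf x})|_{{\bf y}=0}$. Equation (16) becomes

$$
E_{A;Al}=-\frac w3\,{\rm Re}\,\frac1{\pi i}\oint_\Gamma I_l\,dz,\qquad I_l=\int\xi\;{\bf g}\cdot({\bf x}\times\nabla)\,\Pi_{Al}\,g\;d^3x. \tag{21}
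$$

Take a spherical atom with $V=0$ for $r>a$. Write its spin-free Green function as

$$
{\cal G}({\bf x},{\bf x}')=\sum_l\frac{2l+1}{4\pi}\,\gamma_l(r,r')\,P_l({\bf n}\cdot{\bf n}').
$$

We represent the ligands by zero-range potentials [12] of strengths $t_i$ at ${\bf x}_i=R_i{\bf n}_i$, with $R_i>a$. Then

$$
G_0={\cal G}-\sum_{i,j}{\cal G}(\cdot,{\bf x}_i)\,T_{ij}\,{\cal G}({\bf x}_j,\cdot).
$$

The matrix $T$ is symmetric, with $T_{ii}=t_i+\cdots$ and $T_{ij}=-t_it_j{\cal G}({\bf x}_i,{\bf x}_j)+\cdots$ for $i\ne j$. Define

$$
s_i={\cal G}(0,{\bf x}_i),\qquad b_i{\bf n}_i=\nabla_{\bf y}{\cal G}({\bf y},{\bf x}_i)|_{{\bf y}=0},\qquad \zeta_l^{ij}=\int_0^a\xi\,\gamma_l(r,R_i)\gamma_l(r,R_j)\,r^2dr .
$$

For $l\ge2$, only the scattered parts of $g$ and ${\bf g}$ contribute to (21). We use

$$
({\bf x}\times\nabla)P_l({\bf n}\cdot{\bf n}_i)=P_l'({\bf n}\cdot{\bf n}_i)\,{\bf n}\times{\bf n}_i
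$$

and the reproducing property of $(2l+1)P_l/4\pi$. For any number of ligands of any strength, the result is

$$
I_l=-\frac{2l+1}{4\pi}\sum_{i,j,m}\zeta_l^{ij}\,(Ts)_i\,T_{jm}b_m\,P_l'({\bf n}_i\cdot{\bf n}_j)\;({\bf n}_i\times{\bf n}_j)\cdot{\bf n}_m. \tag{22}
$$

Now take three ligands at a common distance $R$, so that $s$, $b$ and $\zeta_l$ lose their indices. Put $c_1={\bf n}_2\cdot{\bf n}_3$ and ${\cal G}_1={\cal G}({\bf x}_2,{\bf x}_3)$, and cyclically. The triple product requires $i,j,m$ to be distinct. The leading term is therefore trilinear in the $t_i$, and the sum over permutations is a determinant:

$$
I_l=\frac{2l+1}{4\pi}\,t_1t_2t_3\;s\,b\,\zeta_l\;({\bf n}_1\times{\bf n}_2)\cdot{\bf n}_3\;
\begin{vmatrix}1&1&1\\P_l'(c_1)&P_l'(c_2)&P_l'(c_3)\\{\cal G}_1&{\cal G}_2&{\cal G}_3\end{vmatrix}. \tag{23}
$$

This term is also the limit of the corresponding term for narrow bounded wells. For $l=1$ the first two rows would coincide, in agreement with the theorem.

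Let $\Gamma$ surround an atomic s level $\varepsilon=-\kappa^2/2$ with real normalized wave function $\psi$. Suppose that this level is at distance $2d$ or more from the rest of the atomic spectrum. Near it,

$$
s=\frac{\psi(0)\psi(R)}{\varepsilon-z}+\text{regular terms}.
$$

The pole of ${\cal G}_i$ is independent of $i$ and drops out of the determinant. Let $\hat{\cal G}_i$ be the regular part of ${\cal G}_i$ at $z=\varepsilon$. Since $P_2'(c)=3c$, the d-wave energy of the filled doublet is, to leading order,

$$
E_{A;A2}=\frac{5w}{2\pi}\,t_1t_2t_3\;\psi(0)\psi(R)\,b\,\zeta_2\;f_{geo}, \tag{24}
$$

$$
f_{geo}=({\bf n}_1\times{\bf n}_2)\cdot{\bf n}_3\,\Big[(c_3-c_2)\hat{\cal G}_1+(c_1-c_3)\hat{\cal G}_2+(c_2-c_1)\hat{\cal G}_3\Big]. \tag{25}
$$

Here $b$ and $\zeta_2$ are evaluated at $z=\varepsilon$. The factor (25) is independent of the labelling of the ligands and changes sign under reflection. It vanishes if the molecule is planar or if two bond angles are equal.

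### B. lower bound

Assume that $\xi\ge0$, and that $\xi\ge\alpha^2Z^4/C$ for $r\le1/Z$. Both hold in the example (5). We show that, for a suitable geometry independent of $Z$,

$$
\big|w\,\psi(0)\psi(R)\,b\,\zeta_2\,f_{geo}\big|\ge C^{-1}G_F\alpha^3|Q_A|Z^4. \tag{26}
$$

We begin with the radial factors. Let $o_l(r)$ be the positive decaying solution of the free radial equation at energy $\varepsilon$. For $r<a$ and $l=1,2$,

$$
\gamma_l(r,R)=\frac{y_+(r)\,o_l(R)}{rR\,\Omega_l},\qquad \Omega_l=\tfrac12\,(o_ly_+'-y_+o_l')\big|_{r=a}.
$$

By Sec. II A, $|\Omega_l|\le C$. The form of $y_+$ near the origin then gives $|b|\ge Z^{3/2}/C$ and $\zeta_2\ge\alpha^2Z^2/C$.

Inside the ball, $\psi$ is a multiple of $y_+/r$. By (10), its normalization constant is at least $1/C$. At $r=a$ we have $y_+'=-\kappa y_+$, so $|y_+(a)|\ge1/C$. Hence $|\psi(0)\psi(R)|\ge Z^{1/2}/C$.

It remains to bound $f_{geo}$. Choose non-coplanar directions with $c_1>c_2>c_3$, so that $r_{23}=|{\bf x}_2-{\bf x}_3|$ is the shortest distance between ligands. Note that $r_{23}<2R$. Take a circle about $\varepsilon$, of fixed radius at most $d$, on which

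$$
{\rm Re}\sqrt{-2z}\ge\kappa'>\kappa\,r_{23}/(2R).
$$

Let $\phi_i$ be the free Green function with pole at ${\bf x}_i$, and take $R>3a$. Let $\tilde\chi$ be a smooth cutoff that vanishes for $r\le a$ and equals 1 for $r\ge2a$. With $F_i=-\frac12[\Delta,\tilde\chi]\phi_i$ we have ${\cal G}(\cdot,{\bf x}_i)=\tilde\chi\phi_i-{\cal G}F_i$. Using this twice,

$$
{\cal G}({\bf x}_j,{\bf x}_i)=\phi_i({\bf x}_j)-\int\tilde\chi\,\phi_jF_i\,d^3x+\int F_j\,{\cal G}F_i\,d^3x .
$$

The last two terms are $O(e^{-2\kappa'R})$ on the circle, uniformly in $Z$. Averaging over the circle extracts the regular part, so

$$
\hat{\cal G}_1=\frac{e^{-\kappa r_{23}}}{2\pi r_{23}}+O(e^{-2\kappa'R}),
$$

and similarly for $\hat{\cal G}_2$ and $\hat{\cal G}_3$. For a sufficiently large fixed $R$, the term $(c_3-c_2)\hat{\cal G}_1$ dominates (25). Thus $|f_{geo}|\ge1/C$, which proves (26).

## IV. Discussions

We have replaced the single estimate (1) by three statements. For $|Q_A|\approx Z_A$ they read as follows.

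| spin-orbit channel | contribution at nucleus $A$, in units of $G_F\alpha^3$ |
|---|---|
| p wave of $A$ | $O(Z_A^3)$, and zero for a spherical core |
| fixed $l\ge2$ of $A$ | $O(Z_A^5)$, attained by the leading d-wave coefficient (24) |
| fixed $l\ge1$ of another atom $B$ | $O(Z_A^3Z_B^2)$ |

The first line extends the theorem of [5] to a complete basis, to all orders in $Z\alpha$, and to non-spherical cores. The second shows that the theorem does not extend to the full spin-orbit interaction.

For a spherical core the vanishing holds at every geometry. The p-wave channel of $A$ then contributes nothing at nucleus $A$ to the vibrational frequency shifts either. The results suggest that, in molecules with one heavy atom, large effects require appreciable d- or f-wave amplitude in its core. This is consistent with the suppression found for main-group compounds [6] and the large effects computed for heavy-metal complexes [13], although we have made no quantitative comparison.

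Model treatments of the energy difference go back to Khriplovich and to Gorshkov, Kozlov and Labzovskii [14]. We have not compared (25) with their formulas. Explicit geometric factors obtained by treating ligands as perturbations are known for the molecular anapole moment [15, 16], and Ref. [16] proposes the same programme for the energy difference. Equations (22)–(25) carry it out for one centre with zero-range ligands.

Finally we state the limits of the results.

- They concern a local, spin-independent mean field, with central relativistic terms and the contact interaction (3). Nonlocal exchange and correlation, which modern calculations include [17], are not covered.
- The bounds refer to levels in a fixed energy range. The exact vanishing for a spherical core holds for deep levels as well.
- The constants depend on those in (4), and so on the nuclear size $Zr_N$. We have not shown that the $C_l$ are summable over $l$ uniformly in $Z$.
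- The lower bound (26) concerns the leading d-wave coefficient for an isolated s level. It does not exclude cancellations between channels or orbitals in a particular molecule.
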